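\documentclass[11pt]{article}
\usepackage[letterpaper, margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[colorlinks,linkcolor=magenta,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\title{One Determinant Shows that Folded Reed--Solomon and Multiplicity Codes Achieve Relaxed Generalized Singleton Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper, we give a short proof of the theorem of Chen and Zhang (STOC 2025) that folded Reed--Solomon (RS) codes and univariate multiplicity codes of rate $R$, with $s$ field elements per symbol, are $\left(\frac{L}{L+1}\left(1-\frac{sR}{s-L+1}\right),L\right)$ average-radius list-decodable for every $L\le s$.

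The original proof and its later simplification combine the subspace design bound of Guruswami and Kopparty with an induction over sublists, which is there to handle affine dependencies among the messages. Our proof uses neither. To any $L+1$ distinct messages of degree less than $k$, dependent or not, we attach one nonzero determinant of degree at most $L(k-1)$, and we count its roots. For folded RS codes, the only tools are Lagrange interpolation, the Vandermonde determinant and row operations.
\end{abstract}

\section{Introduction}
An error correcting code is a set $C\subseteq\Sigma^n$ of words over an alphabet $\Sigma$, and its rate is $R=\frac1n\log_{|\Sigma|}|C|$. One wants the rate to be high, and one also wants a corrupted codeword to leave few possibilities for the codeword that was sent.

\paragraph{List-decoding.}
Let $\delta$ denote relative Hamming distance. Following Elias \cite{Eli57} and Wozencraft \cite{Woz58}, call $C$ \emph{$(\rho,L)$ list-decodable} if no word is within distance $\rho$ of $L+1$ distinct codewords. Call it \emph{$(\rho,L)$ average-radius list-decodable} if it has the stronger property that
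\[
\frac1{L+1}\sum_{u=0}^{L}\delta(c_u,y)>\rho
\]
for all $y\in\Sigma^n$ and all distinct $c_0,\dots,c_L\in C$. The generalized Singleton bound of Shangguan and Tamo \cite{ST23} limits $\rho$ to $\frac{L}{L+1}(1-R)$, up to lower-order terms. In particular, radius $1-R-\eps$ requires lists of size $\Omega(1/\eps)$ when $R<1$ is fixed.

\paragraph{List-decodability of folded Reed--Solomon codes.}
Let $1\le k\le sn<q$, let $\gamma$ generate $\F_q^\times$, and let $\alpha_1,\dots,\alpha_n\in\F_q$. The folded RS code $\mathsf{FRS}^{(s,\gamma)}_{n,k}(\alpha_1,\dots,\alpha_n)$ \cite{Kra03,GR08} encodes a polynomial $f\in\F_q[X]$ of degree less than $k$ as the word $\C(f)\in(\F_q^s)^n$ with
\[
\C(f)[i]:=\bigl(f(\alpha_i),f(\gamma\alpha_i),\dots,f(\gamma^{s-1}\alpha_i)\bigr).
\]
The tuple $(\alpha_1,\dots,\alpha_n)$ is \emph{appropriate} if the $sn$ evaluation points $\gamma^j\alpha_i$, with $0\le j<s$ and $i\in[n]$, are distinct. The rate is then $R=\frac{k}{sn}$.

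Guruswami and Rudra \cite{GR08} decoded these codes up to radius $1-R-\eps$ with lists of polynomial size, and asked whether the lists could be made smaller. Guruswami and Wang \cite{GW13} placed the list in an affine space of dimension $O(1/\eps)$. Kopparty, Ron-Zewi, Saraf and Wootters \cite{KRSW23} and Tamo \cite{Tam24} then bounded its size by $(1/\eps)^{O(1/\eps)}$. Finally, in independent works, Srivastava \cite{Sri25} obtained $O(1/\eps^2)$, and Chen and Zhang \cite{CZ25} obtained the optimal $O(1/\eps)$. See \cite{KR26} for a survey.

\paragraph{List-decodability of univariate multiplicity codes.}
Let $p$ be a prime and let $\alpha_1,\dots,\alpha_n\in\F_p$ be distinct. The code $\mathsf{MULT}^{(s)}_{n,k}(\alpha_1,\dots,\alpha_n)$ \cite{RT97} encodes $f\in\F_p[X]$ of degree less than $k\le sn$ as the word whose $i$-th symbol lists the first $s$ coefficients of $f$ in powers of $X-\alpha_i$. These coefficients are the Hasse derivatives of $f$ at $\alpha_i$, and the rate is again $R=\frac{k}{sn}$. The code reaches radius $1-R-\eps$ by \cite{GW13,Kop15}, and its optimal list size is also due to \cite{CZ25}.

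\paragraph{Earlier proofs of the optimal bound.}
The starting point is the subspace design bound of Guruswami and Kopparty \cite{GK16}, proved by counting the roots of a folded Wronskian. It controls the agreements among affinely independent messages. The difficulty is that a list may be affinely dependent, and then the Wronskian of its differences is identically zero.

Chen and Zhang \cite[Section 2.2]{CZ25} overcome this by passing to a minimal bad sublist, partitioning it along a flag of affine subspaces, and bounding a loss function part by part. The simplest earlier proof we know is that of Garg, Harsha, Kumar, Saptharishi and Shankar \cite{GHKSS25}, who recast this argument as an induction on the size of the list. It has four ingredients: the folded Wronskian criterion, the subspace design bound, the flag partition, and the induction over its parts. Brakensiek, Chen, Dhar and Zhang \cite{BCDZ25} derive the theorem from a Brascamp--Lieb type inequality that generalizes the argument of \cite{CZ25}, again with the subspace design bound as input.

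\subsection{Main results}
We reprove the list-decoding theorems of \cite{CZ25} with no loss in any parameter. The statements below are theirs, and our contribution is the proof.

\paragraph{List-decodability of folded Reed--Solomon codes.}
The main theorem is the following.

\begin{theorem}[{\cite[Theorem 1.3]{CZ25}}]\label{thm:main}
Let $1\le L\le s$ and let $(\alpha_1,\dots,\alpha_n)$ be appropriate. Then $\mathsf{FRS}^{(s,\gamma)}_{n,k}(\alpha_1,\dots,\alpha_n)$ is $\left(\frac{L}{L+1}\left(1-\frac{sR}{s-L+1}\right),L\right)$ average-radius list-decodable.
\end{theorem}

\begin{corollary}[Informal, see Corollary~\ref{cor:exact}]\label{cor:main}
For $s\ge\lceil1/\eps\rceil^2$, these codes are $(1-R-\eps,\lceil1/\eps\rceil)$ average-radius list-decodable.
\end{corollary}

\paragraph{List-decodability of univariate multiplicity codes.}
The same proof works with derivatives in place of shifts.

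\begin{theorem}[{\cite[Theorem 1.5]{CZ25}}]\label{thm:mult}
Let $1\le L\le s$, let $k\le p$, and let $\alpha_1,\dots,\alpha_n\in\F_p$ be distinct. Then $\mathsf{MULT}^{(s)}_{n,k}(\alpha_1,\dots,\alpha_n)$ is $\left(\frac{L}{L+1}\left(1-\frac{sR}{s-L+1}\right),L\right)$ average-radius list-decodable.
\end{theorem}

The hypothesis $k\le p$ follows from the hypothesis $k\le n$ of \cite[Theorem 1.5]{CZ25}, since $n\le p$.

\paragraph{The idea of the proof.}
The Wronskian matrix of a list $f_0,\dots,f_L$ has one column for each message, a row of ones, and rows $\bigl(f_u(\gamma^jX)\bigr)_u$. When the list is affinely dependent, too few of these rows are independent. We keep the whole list and supply more rows, namely
\[
\bigl(f_u(Z)^t\,f_u(\gamma^jX)\bigr)_u,
\]
where $Z$ is a second indeterminate. The weights $f_u(Z)^t$ add nothing to the degree in $X$, and they give full rank because the $f_u(Z)$ are distinct. If the rows are selected greedily in order of increasing $t$, then the determinant vanishes at the agreements just as a Wronskian would. So the proof needs no affine dimensions, no partition, no induction over sublists and no subspace designs.

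\paragraph{Relation to earlier ideas.}
Counting the roots of a determinant with multiplicity is the method of \cite{GK16}, and the quantity we bound is the weight used in \cite{ST23,CZ25}. Lemma~\ref{lem:span} is a form of the folded Wronskian criterion \cite{FS12,GW13,GK16}, and the first half of its proof is a classical argument about Wronskians. Ordering functions on a finite set by degree and keeping the first independent ones is familiar from multivariate interpolation \cite{MB82,dBR90}. To our knowledge, the determinant of Section~\ref{sec:det} and its use for dependent lists are new.

\paragraph{Notation.}
We write $[n]=\{1,\dots,n\}$, and $\one$ denotes the all-ones vector. Vectors are multiplied coordinatewise, with the convention $v^0=\one$. Given messages $f_0,\dots,f_L$ and a received word $y$, we let $e_i\subseteq\{0,\dots,L\}$ be the set of those $u$ for which the codeword of $f_u$ has $i$-th symbol $y[i]$. Theorem numbers in \cite{CZ25} refer to the arXiv version.

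\paragraph{Paper organization.}
Section~\ref{sec:frs} contains the complete proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:main}, and Section~\ref{sec:future} raises two questions. Appendix~\ref{sec:mult} proves Theorem~\ref{thm:mult}. Appendix~\ref{sec:design} shows that weighting the messages also recovers the extension in \cite{CZ25} to subspace designable codes.

\section{One Determinant Gives the Bound for Folded Reed--Solomon Codes}\label{sec:frs}
In this section, fix $1\le L\le s$, distinct polynomials $f_0,\dots,f_L\in\F_q[X]$ of degree less than $k$, and a word $y\in(\F_q^s)^n$. Let $K:=\F_q(X,Z)$ and
\[
F(X):=\bigl(f_0(X),\dots,f_L(X)\bigr)\in K^{L+1}.
\]
All spans are taken over $K$.

\subsection{The Wronskian--Vandermonde determinant}\label{sec:det}
We first show that $L$ shifts of $F$, together with $\one$, span a vector that is free of $X$ and has distinct entries.

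\begin{lemma}\label{lem:span}
The vector $F(Z)$ lies in the span of $\one,F(X),F(\gamma X),\dots,F(\gamma^{L-1}X)$.
\end{lemma}
\begin{proof}
The $L+2$ vectors $\one,F(X),\dots,F(\gamma^LX)$ are dependent, so for some $0\le r\le L$ the vector $F(\gamma^rX)$ lies in the span $V$ of $\one,F(X),\dots,F(\gamma^{r-1}X)$. The substitution $X\mapsto\gamma X$ is an automorphism of $K$ that sends each of these generators into $V$, so it sends $V$ into $V$. Hence $F(\gamma^jX)\in V$ for all $j\ge0$. Since $k<q$, the nodes $X,\gamma X,\dots,\gamma^{k-1}X$ are distinct, and Lagrange interpolation at these nodes writes $F(Z)$ as a $K$-linear combination of $F(X),\dots,F(\gamma^{k-1}X)$. Thus $F(Z)\in V$.
\end{proof}

\begin{definition}[Wronskian--Vandermonde matrix]\label{def:M}
For $0\le t<L$, let $B_t$ be the sequence of vectors
\[
F(Z)^tF(X),\quad F(Z)^tF(\gamma X),\quad\dots,\quad F(Z)^tF(\gamma^{L-1}X).
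\]
Write down $\one,B_0,B_1,\dots,B_{L-1}$ in this order, and strike out every vector that lies in the span of the vectors before it. Let $M$ be the matrix whose rows are the remaining vectors, in the same order.
\end{definition}

\begin{lemma}\label{lem:det}
The matrix $M$ has the following properties.
\begin{itemize}
\item[$(a)$] For $0\le t\le L$, the vector $F(Z)^t$ lies in the span of the rows that come from $\one,B_0,\dots,B_{t-1}$.
\item[$(b)$] $M$ is square, and $D:=\det M$ is a nonzero polynomial in $X$ over $\F_q(Z)$ of degree at most $L(k-1)$.
\end{itemize}
\end{lemma}
\begin{proof}
Striking out does not change the span of any initial segment of the sequence. For $t<L$, multiplying the relation of Lemma~\ref{lem:span} by $F(Z)^t$ puts $F(Z)^{t+1}$ in the span of $F(Z)^t$ and $B_t$. Starting from $F(Z)^0=\one$, this gives $(a)$.

The entries of $F(Z)$ are distinct, so $F(Z)^0,\dots,F(Z)^L$ are the rows of a nonsingular Vandermonde matrix. By $(a)$, the rows of $M$ therefore span $K^{L+1}$, and they are independent by construction. The top row is $\one$, and the other $L$ rows have degree at most $k-1$ in $X$. This gives $(b)$.
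\end{proof}

\begin{remark}[Two examples]
If the messages are affinely independent, then $M$ consists of $\one$ and $B_0$, and $D$ is the folded Wronskian determinant of $f_1-f_0,\dots,f_L-f_0$. For the collinear list $0,g,\lambda g$, the vector $F(\gamma X)$ is struck out and $F(Z)F(X)$ takes its place:
\[
D=\det\begin{pmatrix}1&1&1\\0&g(X)&\lambda g(X)\\0&g(Z)g(X)&\lambda^2g(Z)g(X)\end{pmatrix}=\lambda(\lambda-1)\,g(Z)\,g(X)^2 .
\]
The three messages meet at the roots of $g$, and each of these is at least a double root of $D$.
\end{remark}

\subsection{Agreements give roots of the determinant}
The order of the rows matters for the next lemma, because it lets us subtract a common polynomial from all the messages by row operations.

\begin{lemma}\label{lem:roots}
If $e_i\neq\varnothing$, then each of $\alpha_i,\gamma\alpha_i,\dots,\gamma^{s-L}\alpha_i$ is a root of $D$ of multiplicity at least $|e_i|-1$.
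\end{lemma}
\begin{proof}
Pick $v\in e_i$. From each row $F(Z)^tF(\gamma^jX)$ of $M$, subtract $f_v(\gamma^jX)\,F(Z)^t$. By Lemma~\ref{lem:det}$(a)$, what we subtract is a combination of higher rows of $M$, so the determinant is still $D$. The top row is still $\one$, and the entries below it in column $u$ now have the form
\[
f_u(Z)^t\,(f_u-f_v)(\gamma^jX),\qquad 0\le j\le L-1.
\]
Let $\beta=\gamma^m\alpha_i$ with $0\le m\le s-L$. If $u\in e_i$, then all these entries vanish at $X=\beta$, because $\C(f_u)[i]=\C(f_v)[i]$ and $j+m\le s-1$. Each term in the Leibniz expansion of the determinant takes one entry from every column $u\in e_i$, and at most one of those entries is in the top row. So every term is divisible by $(X-\beta)^{|e_i|-1}$.
\end{proof}

\subsection{Putting the pieces together}
\begin{proof}[\bf Proof of Theorem~\ref{thm:main}]
The evaluation points are distinct, and $D$ has no more roots than its degree. So Lemmas~\ref{lem:det} and~\ref{lem:roots} give
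\begin{equation}\label{eq:count}
(s-L+1)\sum_{i=1}^n\bigl(|e_i|-1\bigr)\le L(k-1),
\end{equation}
where empty sets $e_i$ only decrease the left side. Since $k=Rsn$, it follows that
\begin{equation}\label{eq:radius}
\sum_{u=0}^L\delta\bigl(\C(f_u),y\bigr)=L-\frac1n\sum_{i=1}^n\bigl(|e_i|-1\bigr)>L\left(1-\frac{sR}{s-L+1}\right).
\end{equation}
Dividing by $L+1$ completes the proof.
\end{proof}

For completeness, we record the choice of parameters from \cite{CZ25} that reaches capacity.

\begin{corollary}[Detailed form of Corollary~\ref{cor:main}]\label{cor:exact}
Let $0<\eps<1-R$, and let $L$ be an integer with $\eta:=\eps L-(1-R-\eps)>0$. If $s>\frac{L(L-1)R}{\eta}+L-1$, then the code in Theorem~\ref{thm:main} is $(1-R-\eps,L)$ average-radius list-decodable. One may take $L=\lfloor\frac{1-R}{\eps}\rfloor$ with $s$ large in terms of $R$ and $\eps$, or $L=\lceil1/\eps\rceil$ with $s\ge L^2$.
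\end{corollary}
\begin{proof}
We have $1\le L\le s$ and $\frac{sR}{s-L+1}=R+\frac{(L-1)R}{s-L+1}\le R+\frac\eta L$. So the radius in Theorem~\ref{thm:main} is at least $\frac{L}{L+1}\left(1-R-\frac\eta L\right)=1-R-\eps$. The first choice of $L$ gives $\eta>0$. The second gives $\eta>R$, so that $s\ge L^2$ suffices.
\end{proof}

\section{Future Directions}\label{sec:future}
\begin{enumerate}
\item \emph{List-recovery.} The row operations in Lemma~\ref{lem:roots} subtract one polynomial at a time, so they use only one group of agreeing messages at each coordinate. Is there a determinant that uses several groups at once? This could bear on the list-recovery conjecture of \cite{CZ25}; see \cite{BCDZ25,CCSZ26} for the known cases.
\item \emph{The loss in the radius.} The factor $\frac{s}{s-L+1}$ appears because a row of $M$ may involve the shift $\gamma^{L-1}$. How much of this loss is necessary when $s$ is close to $L$?
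\end{enumerate}

\appendix
\section{The Same Construction Gives the Bound for Univariate Multiplicity Codes}\label{sec:mult}
In this appendix, we keep the notation of Section~\ref{sec:frs} with $q=p$, and we write $\partial$ for the ordinary derivative with respect to $X$ on $K=\F_p(X,Z)$. Taylor's formula takes over the role of Lagrange interpolation.

\begin{lemma}\label{lem:span-mult}
If $k\le p$, then $F(Z)$ lies in the span of $\one,F(X),\partial F(X),\dots,\partial^{L-1}F(X)$.
\end{lemma}
\begin{proof}
As before, for some $0\le r\le L$ the vector $\partial^rF(X)$ lies in the span $V$ of $\one,F(X),\dots,\partial^{r-1}F(X)$. So $\partial$ sends each generator into $V$, and by the product rule it sends $V$ into $V$. Hence $V$ contains every $\partial^jF(X)$. Since $j!$ is invertible for $j<k\le p$, it also contains
\[
F(Z)=\sum_{j=0}^{k-1}\frac{(Z-X)^j}{j!}\,\partial^jF(X).\qedhere
\]
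\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:mult}]
Define $M$ as in Definition~\ref{def:M}, with $\partial^jF(X)$ in place of $F(\gamma^jX)$. Lemma~\ref{lem:det} holds with the same proof, using Lemma~\ref{lem:span-mult} in place of Lemma~\ref{lem:span}.

Suppose $v\in e_i$. Subtract $(\partial^jf_v)(X)\,F(Z)^t$ from each row $F(Z)^t\,\partial^jF(X)$. By Lemma~\ref{lem:det}$(a)$, this preserves $D=\det M$. The entries below the top row in column $u$ become $f_u(Z)^t\,\partial^j(f_u-f_v)(X)$ with $j\le L-1$. If $u\in e_i$, then $(X-\alpha_i)^s$ divides $f_u-f_v$, so $(X-\alpha_i)^{s-L+1}$ divides each of these entries. By the Leibniz expansion, $(X-\alpha_i)^{(s-L+1)(|e_i|-1)}$ divides $D$. The $\alpha_i$ are distinct, so \eqref{eq:count} holds, and the calculation \eqref{eq:radius} finishes the proof.
\end{proof}

Corollary~\ref{cor:exact} then holds for these codes as well, by the same calculation.

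\section{Weighting the Messages Also Handles Subspace Designable Codes}\label{sec:design}
Chen and Zhang also prove their bound for every linear code that is assumed to have the subspace design property \cite[Theorem B.5]{CZ25}. Nothing above depends on this extension. We include a proof in which weights on the messages again replace the partition of the list. There is no determinant in this generality, so the proof is an induction that splits a space into a kernel and an image. Such splittings are standard for Brascamp--Lieb inequalities; see \cite{BCDZ25}.

\begin{theorem}\label{thm:design}
Let $\C\colon\F^k\to(\F^s)^n$ be linear, let $H_i:=\{f\in\F^k:\C(f)[i]=0\}$, and let $\tau\ge0$. Suppose that
\[
\sum_{i=1}^n\dim(W\cap H_i)\le\tau\dim W
\]
for every subspace $W\subseteq\F^k$ of dimension at most $L$. Then for all distinct $f_0,\dots,f_L\in\F^k$ and all $y\in(\F^s)^n$, we have $\sum_{i=1}^n(|e_i|-1)\le\tau L$.
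\end{theorem}
\begin{proof}
Let $E_i\subseteq\F^{L+1}$ be the space of vectors supported on $e_i$. We show by induction on $\dim N$ that
\begin{equation}\label{eq:N}
\sum_{i=1}^n\dim(N\cap E_i)\le\tau\dim N\qquad\text{for every subspace }N\subseteq\one^\perp .
\end{equation}
The theorem is the case $N=\one^\perp$, where $\dim N=L$ and $\dim(N\cap E_i)\ge|e_i|-1$.

The case $N=0$ is trivial, so let $N\ne0$. For $m\in[k]$, let $x_m\in\F^{L+1}$ list the $m$-th coordinates of $f_0,\dots,f_L$. The messages are distinct, so each standard basis vector of $\F^{L+1}$ is a scalar multiple of a product of vectors of the form $x_m-c\one$. The space $N^\perp$ contains $\one$ and is not all of $\F^{L+1}$. Hence it is not closed under multiplication by all the $x_m$, and there are $g\in N^\perp$ and $m\in[k]$ with $gx_m\notin N^\perp$. The linear map
\[
T\colon N\to\F^k,\qquad T(a):=\sum_{u=0}^La_ug_uf_u,
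\]
is therefore nonzero. If $a\in N\cap E_i$, then $\C(T(a))[i]=\bigl(\sum_ua_ug_u\bigr)\,y[i]=0$, so $T(a)\in H_i$. Thus
\[
\dim(N\cap E_i)\le\dim(\ker T\cap E_i)+\dim\bigl(T(N)\cap H_i\bigr).
\]
Sum over $i$, and apply the induction hypothesis to $\ker T$ and the assumption to $T(N)$. The total is at most $\tau\dim\ker T+\tau\dim T(N)=\tau\dim N$, which proves \eqref{eq:N}.
\end{proof}

The hypothesis of \cite[Theorem B.5]{CZ25} is that $\sum_i\dim(W\cap H_i)\le\frac{\ell(k-1)}{s-\ell+1}$ whenever $\dim W=\ell\le s$. For $L\le s$, this lets us take $\tau=\frac{k-1}{s-L+1}$. Theorem~\ref{thm:design} then gives \eqref{eq:count}, and \eqref{eq:radius} shows that the code is $\left(\frac{L}{L+1}\left(1-\frac{sR}{s-L+1}\right),L\right)$ average-radius list-decodable.

\end{document}
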